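# Ax–Katz theorems for finite abelian groups and for all finite rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark and Schauz bounded the $p$-adic valuation of the number of common zeros of maps $(\mathbb Z/p)^N\to\mathbb Z/p^{\beta_j}$ of given functional degrees. We determine the optimal bound for all values of the parameters. We also improve their later bound for arbitrary finite abelian $p$-groups, and obtain the optimal bound whenever the targets have exponent $p$. We then prove that the full Ax–Katz theorem holds over every finite commutative ring, and that the Clark–Schauz bound for rings of prime characteristic holds over every finite ring of $p$-power order.

## 1. Introduction

Throughout, $p$ is a prime, $v$ is the $p$-adic valuation, $x^+=\max(x,0)$, and $Z$ is the set of common zeros of $f_1,\dots,f_r$, with $r\ge1$. The integers $d_j\ge1$ are upper bounds for the degrees of the $f_j$, and $d=\max d_j$.

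For a map $f$ between abelian groups put $\Delta_af(x)=f(x+a)-f(x)$. Following [AM], $f$ has *functional degree* $\operatorname{fdeg}f\le s$ if all its $(s+1)$-fold differences vanish.

### 1.1 Previous results

**Fields.** The Ax–Katz theorem [Ax, NK] states that for $f_j\in\mathbb F_q[x_1,\dots,x_n]$ with $\deg f_j\le d_j$,
$$q^{\kappa}\mid\#Z,\qquad \kappa=\Big\lceil\frac{n-\sum_j d_j}{d}\Big\rceil^+. \tag{AK}$$
It follows that (AK) holds for any integers $0\le d_j\le d$ with $d\geq 1$. This is the only substantial result that we use without proof.

**Groups.** Let $A=\bigoplus_{i=1}^N\mathbb Z/p^{\alpha_i}$ with $\alpha_i\geq1$. Put $\alpha=\max\alpha_i$ and $a_t=\#\{i:\alpha_i>t\}$ for $t\ge0$. Given $\beta_j\geq1$, the optimal bound is
$$\mu=\min\{v(\#Z)\ :\ f_j:A\to\mathbb Z/p^{\beta_j},\ \operatorname{fdeg}f_j\le d_j\}.$$
Put
$$D_0=\max_j d_jp^{\beta_j-1},\qquad S_0=\sum_jd_j\frac{p^{\beta_j}-1}{p-1}.$$
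The main theorem of Clark and Schauz [CS2, Theorem 1.7] is
$$\mu\ge\lceil (N-S_0)/D_0\rceil\qquad\text{for }A=(\mathbb Z/p)^N. \tag{1}$$
Related bounds for polynomial congruences appear in [Gr, CW, LC]. For general $A$, the best previous bound I know is in the sequel [CS3]. It equals
$$\Psi(D_0,S_0)=\sum_{p^t>D_0}a_t+\Big\lceil\frac{\sum_{p^t\le D_0}a_tp^t-S_0}{D_0}\Big\rceil^+ \tag{2}$$
when the numerator is positive, and is at most $\Psi(D_0,S_0)$ otherwise.

**Rings.** Marshall and Ramage [MR] (for $r=1$) and D. J. Katz [DK] found the optimal divisibility over finite commutative *principal* rings. For polynomials in $n$ variables over a ring $R$ of order $p^\rho$ with $pR=0$, [CS2, Theorem 1.3] gives
$$v(\#Z)\ge\Big\lceil\frac{\rho\,(n-\sum_jd_j)}{d}\Big\rceil. \tag{3}$$
As noted there, the position of the ceiling makes (3) weaker than (AK) over non-prime fields. For general finite rings one has the bound obtained from (2); see [CS3, §2.3].

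### 1.2 New results

Define positive integers
$$b_j=\min\Big(\beta_j,\ \alpha+\Big\lfloor\frac{d_j-1}{p-1}\Big\rfloor\Big),\qquad e_j=d_j-(p-1)(b_j-\alpha)^+,\qquad D=\max_je_jp^{b_j-1}.$$

**Theorem A.** *For all $A$, $\beta_j$ and $d_j$ we have $\mu\ge\sum_{p^t>D}a_t+h$, where*
$$h=\max_{k\ge0,\ p^k\le D}\left\lceil\frac{\sum_{p^k\le p^t\le D}a_tp^{t-k}-\sum_j\sum_{l=0}^{b_j-1}\lfloor e_jp^{l-k}\rfloor}{\lfloor Dp^{-k}\rfloor}\right\rceil^+ .$$
*Equality holds if $\alpha=1$, and also if all $\beta_j=1$. In particular, for $A=(\mathbb Z/p)^N$,*
$$\mu=\left\lceil\frac{N-\sum_je_j\frac{p^{b_j}-1}{p-1}}{\max_je_jp^{b_j-1}}\right\rceil^+. \tag{4}$$

Thus (4) replaces (1) by an exact formula.

Theorem A is never weaker than (2). Indeed, $k=0$ gives $\Psi(D,S)$ with $D\le D_0$ and $S=\sum e_j(p^{b_j}-1)/(p-1)\le S_0$. The function $\Psi$ is nonincreasing in $S$. It is also nonincreasing in $D$: if raising $D$ lowers the first term of (2) by $c$, it raises the second by at most $c$.

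Here are two examples with $r=1$.

| Map | Degree bound | Bound of [CS3] | Exact value of $\mu$ |
|---|---|---|---|
| $(\mathbb Z/2)^N\to\mathbb Z/2^\beta$ | $\beta$ | $\big\lceil\frac{N-\beta(2^\beta-1)}{\beta2^{\beta-1}}\big\rceil^+$ | $\big\lceil\frac{N-(2^\beta-1)}{2^{\beta-1}}\big\rceil^+$ |
| $(\mathbb Z/8)^N\to\mathbb Z/2$ | $5$ | $\lceil7N/5\rceil-1$ | $\lceil3N/2\rceil-1$ |

**Theorem B.** *Let $R$ be a finite commutative ring with identity, and let $f_j\in R[x_1,\dots,x_n]$ have degree at most $d_j$.*

1. *The Ax–Katz theorem holds over $R$: $|R|^\kappa$ divides $\#Z$, with $\kappa$ as in (AK).*
2. *Suppose that $R$ is local and not a field, with residue field $\mathbb F_q$ and $|R|=q^\ell$. If $n>r$, then, whatever the degrees,*
$$q^{\lceil(n-r+1)\ell/2\rceil-1}\mid\#Z .$$
3. *The exponent in part 2 is attained, in degree at most two, for every such $R$ if $n=r+1$, and for every Gorenstein such $R$ if $n-r$ is odd.*

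For principal rings, part 2 is the theorem of [MR, DK]. What is new is that principality is not needed. For example, take one equation in $n\geq2$ variables over $\mathbb F_p[s,t]/(s^2,t^2)$. Then (3) gives $v(\#Z)\ge\lceil4n/d\rceil-4$, whereas Theorem B gives $v(\#Z)\ge2n-1$ in every degree.

Over a ring that need not be commutative or unital, a *polynomial* is an integer combination of products of variables and ring elements in any order.

**Theorem C.** *Let $R$ be any ring of order $p^\rho$, not necessarily commutative or unital. Write $(R,+)=R'\oplus R''$, where $pR'=0$ and $R''$ is a sum of cyclic groups of order at least $p^2$. Let $|R'|=p^{\rho'}$ and $|R''|=p^{\rho''}$. For polynomials in $n$ variables of degrees at most $d_j$,*
$$v(\#Z)\ge\frac{\rho'(n-\sum_jd_j)^+}{d}+\frac{\rho''(n-r)}2 .$$
*Moreover, (3) holds without the hypothesis $pR=0$. For $n\geq\sum d_j$, the bound (3) is attained over every matrix ring $M_s(\mathbb F_p)$.*

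The last statement shows that Theorem B(1) requires commutativity. The proof of Theorem C also gives a bound for groups of large exponent.

**Theorem D.** *Suppose $\beta=\max\beta_j\ge2$, and put $\lambda=\lfloor\log_pd\rfloor$. Then*
$$\mu\ge\sum_i\Big(\alpha_i-\lambda-\frac\beta2\Big)^+-\frac12\sum_j\beta_j .$$

If all $\alpha_i$ and $\beta_j$ equal $\alpha$, this gives $\mu\geq\alpha(N-r)/2-\lambda N$. In that case (2) and the bound of Theorem A are at most $\lceil2N/d\rceil$, however large $\alpha$ is. We do not determine $\mu$ in general when both $A$ and some target have exponent greater than $p$.

## 2. The lower bound in Theorem A

We follow the idea of Cao and Wan [CW] of replacing a congruence by digit equations over $\mathbb F_p$, keeping track of the valuations of its coefficients. For $\alpha=1$, Lemma 2.1 is a known property of non-classical polynomials [TZ], and the inequality $\ge$ in (4) can also be extracted by combining [TZ] with [CW].

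We use the standard formula $v\binom{p^a}{i}=a-v(i)$ for $1\le i\le p^a$.

**Lemma 2.1.** *If $g$ is a map from $A$ to an abelian group, $s\ge1$ and $\operatorname{fdeg}g\le s$, then $p^{\alpha+\lfloor(s-1)/(p-1)\rfloor}\Delta_ag=0$ for all $a\in A$.*

*Proof.* The series $\sum c_mt^m\in\mathbb Z[1/p][[t]]$ with $v(c_m)\ge-m/(p-1)$ for all $m$ form a $t$-adically closed subring. It contains
$$u(t)=\frac{(1+t)^{p^\alpha}-1}{p^\alpha t},$$
whose coefficient of $t^{i-1}$ has valuation $-v(i)\ge-(i-1)/(p-1)$. As $u(0)=1$, it also contains $u^{-1}=\sum_k(1-u)^k$.

Let $w$ be the truncation of $u^{-1}$ to degrees below $s$, and put $c=\lfloor(s-1)/(p-1)\rfloor$. Then $p^cw\in\mathbb Z[t]$ and
$$p^cw(t)\big((1+t)^{p^\alpha}-1\big)\equiv p^{\alpha+c}t\pmod{t^{s+1}\mathbb Z[t]}.$$
Substitute $t=\Delta_a$, and use $(1+\Delta_a)^{p^\alpha}=1$ and $\Delta_a^{s+1}g=0$. ∎

Represent $x\in A$ by integers $x_i=\sum_{t<\alpha_i}x_{i,t}p^t$ with $0\le x_{i,t}<p$. Regard the digit $x_{i,t}$ as a variable over $\mathbb F_p$ of *weight* $p^t$. There are $a_t$ digits of weight $p^t$.

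Let $\Delta_i$ be the difference operator of the $i$th generator of $A$. We use the multi-index notation $\Delta^{\mathbf n}=\prod\Delta_i^{n_i}$, $\binom x{\mathbf n}=\prod\binom{x_i}{n_i}$ and $|\mathbf n|=\sum n_i$.

**Lemma 2.2.** *If $f_j$ has a zero, then its zero set is the common zero set of polynomials $g_{j,l}$ $(0\le l<b_j)$ over $\mathbb F_p$ in the digits, where $g_{j,l}$ has weighted degree at most $e_jp^l$.*

*Proof.* Write $f,b,e$ for $f_j,b_j,e_j$. By Lemma 2.1, $p^bf$ is constant, hence zero. So we may regard $f$ as a map to $\mathbb Z/p^b$. Let $c_{\mathbf n}\in[0,p^b)$ represent $\Delta^{\mathbf n}f(0)$. By Newton's formula,
$$F(x)=\sum_{|\mathbf n|\le d_j}c_{\mathbf n}\binom x{\mathbf n}$$
reduces to $f(x)$ modulo $p^b$ for all $x\in\mathbb N^N$.

Discard the zero terms and write $c_{\mathbf n}=u_{\mathbf n}p^{v_{\mathbf n}}$ with $p\nmid u_{\mathbf n}$. If $n_i>0$, remove one factor $\Delta_i$ from $\Delta^{\mathbf n}f$ and apply Lemma 2.1 to the resulting map, with $s=d_j-|\mathbf n|+1$. This gives
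$$v_{\mathbf n}+\alpha+\frac{d_j-|\mathbf n|}{p-1}\ge b.$$
Together with $|\mathbf n|\le d_j$, we obtain
$$|\mathbf n|\le e+(p-1)v_{\mathbf n}\le ep^{v_{\mathbf n}}. \tag{5}$$
This also holds for $\mathbf n=0$.

Compare coefficients in $(1+T)^{F(x)}\equiv\prod_{\mathbf n}(1+T^{p^{v_{\mathbf n}}})^{u_{\mathbf n}\binom x{\mathbf n}}\pmod p$. We get
$$\binom{F(x)}{p^l}\equiv\sum_{\sum k_{\mathbf n}p^{v_{\mathbf n}}=p^l}\ \prod_{\mathbf n}\binom{u_{\mathbf n}\binom x{\mathbf n}}{k_{\mathbf n}}\pmod p .$$
By (5), the right side is an integer-valued polynomial of degree at most $ep^l$. It is therefore an integer combination of the $\binom x{\mathbf m}$ with $|\mathbf m|\le ep^l$. By Lucas' theorem, $\binom x{\mathbf m}$ is congruent to a polynomial in the digits of weighted degree at most $|\mathbf m|$.

Again by Lucas' theorem, the left side is congruent to the $l$th base-$p$ digit of $F(x)$. Finally, $f(x)=0$ exactly when these digits vanish for all $l<b$. ∎

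The next lemma is a weighted form of (AK), of a type known from [AS].

**Lemma 2.3.** *Give variables $z_1,\dots,z_M$ integer weights $1\le w_a\le W$. Consider polynomials over $\mathbb F_p$ of weighted degrees at most $W_j$, where the $W_j$ and $W$ are integers with $0\le W_j\le W$. Their zero set $Y$ satisfies*
$$v(\#Y)\ge\theta:=\frac{\sum_aw_a-\sum_jW_j}{W}.$$

*Proof.* We use induction on $M$; the case $M=0$ is trivial. Replace each $z_a$ by a product of $w_a$ new variables. By (AK), the new zero set $Y^*$ satisfies $v(\#Y^*)\ge\theta$.

A product of $w$ variables takes each nonzero value $(p-1)^{w-1}$ times, and takes the value zero $p^w-(p-1)^w$ times. These two numbers are congruent modulo $p$. Hence
$$\#Y^*=u\,\#Y+\sum_{\emptyset\ne S\subseteq\{1,\dots,M\}}c_S\,p^{|S|}\,\#Y_S ,$$
where $u,c_S\in\mathbb Z$, $p\nmid u$, and $Y_S=\{z\in Y:z_a=0\text{ for }a\in S\}$. By induction, $v(\#Y_S)\ge\theta-\sum_{a\in S}w_a/W\ge\theta-|S|$. The lemma follows. ∎

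*Proof of the lower bound.* We may assume $Z\neq\emptyset$, and replace the $f_j$ by the $g_{j,l}$. Digits of weight greater than $D$ do not occur in these polynomials. They contribute $\sum_{p^t>D}a_t$ to $v(\#Z)$.

Let $p^k\le D$, and fix the digits of weight less than $p^k$. Give each remaining digit $x_{i,t}$ the new weight $p^{t-k}\le\lfloor Dp^{-k}\rfloor$. Then $g_{j,l}$ has weighted degree at most $\lfloor e_jp^{l-k}\rfloor$. Apply Lemma 2.3 with $W=\lfloor Dp^{-k}\rfloor$, and sum over the values of the fixed digits. ∎

## 3. Equality in Theorem A

The first lemma is essentially due to Wilson [Wi].

**Lemma 3.1.** *Let $P=p^b$ with $b\geq1$, and put $\phi=P-P/p$. In $\Lambda=\mathbb Z[T]/(T^P-1)$ put $t=T-1$ and $\nu=1+T+\dots+T^{P-1}$. There is an integer $\gamma$ with $v(\gamma)=1$ such that*
$$t^{P-1+h\phi}\equiv\gamma^h\nu\pmod{p^{h+1}}\qquad\text{for all }h\ge0.$$

*Proof.* Put $Q=P/p$ and $\gamma=-\binom PQ$. Let $\Lambda_s$ be the additive span of the elements $p^at^i$ with $a\geq0$, $0\le i<P$ and $i+a\phi\ge s$. Since $2\phi\ge P$,
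$$t^P=-\sum_{0<i<P}\binom Pit^i\in\gamma t^Q+\Lambda_{P+1}\subseteq\Lambda_P .$$
Thus $t\Lambda_s\subseteq\Lambda_{s+1}$, and clearly $p\Lambda_s\subseteq\Lambda_{s+\phi}$. Multiplying the display by $t^{\phi-1}$ gives $t^{P-1+\phi}\in\gamma t^{P-1}+\Lambda_{P+\phi}$. By induction,
$$t^{P-1+h\phi}\in\gamma^ht^{P-1}+\Lambda_{P+h\phi}.$$
Finally, $\Lambda_{P+h\phi}\subseteq p^{h+1}\Lambda$ and $t^{P-1}\equiv\nu\pmod p$. ∎

The second lemma is a polarization argument in the spirit of Ward [Wa].

**Lemma 3.2.** *Let $X$ be a finite set and $h\geq0$. For each $j$, let $C_j$ be an additive group of maps $X\to\mathbb Z/p^{b_j}$ containing the constants. Put*
$$m_1=p^{b_1}-1+h(p-1)p^{b_1-1},\qquad m_j=p^{b_j}-1\quad(j\ge2).$$
*Suppose there are $g_{j,l}\in C_j$ $(1\le l\le m_j)$ with*
$$\sum_{x\in X}\prod_{j,l}g_{j,l}(x)\not\equiv0\pmod p .$$
*Then there are $f_j\in C_j$ with $v(\#Z)\le h$.*

*Proof.* Suppose not. Since the $C_j$ contain the constants, every fibre of every $(f_1,\dots,f_r)\in\prod C_j$ has size divisible by $p^{h+1}$. In the group ring $\mathbb Z[T_1,\dots,T_r]/(T_j^{p^{b_j}}-1)_j$, this says that $\sum_x\prod_jT_j^{f_j(x)}\equiv0\pmod{p^{h+1}}$. The element
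$$\Theta=\sum_x\prod_{j,l}\big(T_j^{g_{j,l}(x)}-1\big)$$
is a signed sum of such elements, so $\Theta\equiv0\pmod{p^{h+1}}$.

Let $\nu$ be the sum of all group elements. Lemma 3.1 gives $\prod_j(T_j-1)^{m_j}\equiv\gamma^h\nu\pmod{p^{h+1}}$ with $v(\gamma)=1$. Represent the values $g_{j,l}(x)$ by nonnegative integers. Since $T^g-1=(T-1)(1+\dots+T^{g-1})$ and $T_j\nu=\nu$,
$$\Theta\equiv\gamma^h\nu\sum_x\prod_{j,l}g_{j,l}(x)\not\equiv0\pmod{p^{h+1}} .$$
This is a contradiction. ∎

Now let $h$ be as in Theorem A, and order the maps so that $D=e_1p^{b_1-1}$.

**The case $\alpha=1$.** Here $h$ is the right side of (4), and $d_j=e_j+(p-1)(b_j-1)$. Let $X=A$, and let $C_j$ consist of all maps $A\to\mathbb Z/p^{b_j}$ of functional degree at most $d_j$.

Evaluate a monomial of degree at most $e_j$ on the representatives $\{0,\dots,p-1\}^N$, and reduce modulo $p^{b_j}$. We claim that the resulting map $g$ lies in $C_j$.

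The relation $\Delta_i^p=-\sum_{0<k<p}\binom pk\Delta_i^k$ rewrites any $\Delta^{\mathbf m}$ as an integer combination of operators $p^a\Delta^{\mathbf n}$, with all $n_i<p$ and $|\mathbf n|+(p-1)a\ge|\mathbf m|$. If $|\mathbf m|>d_j$, then $a\ge b_j$ or $|\mathbf n|>e_j$. In the second case $\Delta^{\mathbf n}g(0)=0$, because this difference involves only values on $\{0,\dots,p-1\}^N$.

Thus $\Delta^{\mathbf m}g(0)=0$ whenever $|\mathbf m|>d_j$. Every translation is a polynomial in the $\Delta_i$, and every $\Delta_a$ is such a polynomial without constant term. This proves the claim.

The definition of $h$ gives $\sum_jm_je_j\ge(p-1)N$. So $\prod_ix_i^{p-1}$ is a product of monomials $g_{j,l}$ $(1\le l\le m_j)$ with $\deg g_{j,l}\le e_j$, where the monomial $1$ is allowed. Its sum over $X$ is $(-1)^N$ modulo $p$. Lemma 3.2 and the embeddings $\mathbb Z/p^{b_j}\hookrightarrow\mathbb Z/p^{\beta_j}$ give $\mu\le h$.

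**The case $\beta_1=\dots=\beta_r=1$.** Here $b_j=1$ and $e_j=d_j$. Let $X$ be the space of the digits of weight at most $D$, and let $C_j$ consist of the polynomial functions on $X$ of weighted degree at most $d_j$.

Since $x_{i,t}\equiv\binom{x_i}{p^t}\pmod p$ for every nonnegative representative $x_i$, a member of $C_j$ defines a map on $A$ of functional degree at most $d_j$. Passing from $X$ to $A$ adds $\sum_{p^t>D}a_t$ to $v(\#Z)$.

By Lemma 3.2, it suffices to factor $\prod_{p^t\le D}\prod_i x_{i,t}^{p-1}$ into monomials, using $m_j$ monomials of weighted degree at most $d_j$ for each $j$. Equivalently, we must pack $(p-1)a_t$ items of size $p^t$, for each $p^t\leq D$, into $m_j$ bins of capacity $d_j$. This is bin packing with divisible sizes (cf. [CGJ]). The definition of $h$ gives
$$(p-1)\sum_{p^k\le p^t\le D}a_tp^t\le\sum_jm_j\,p^k\lfloor d_jp^{-k}\rfloor\qquad(p^k\le D). \tag{6}$$

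Insert the items in decreasing order of size. When an item of size $p^k$ is reached, all loads are multiples of $p^k$. If it fits nowhere, the total load equals the right side of (6). But the total load is strictly less than the left side, which is a contradiction. So the packing exists, and Theorem A is proved. ∎

## 4. Commutative rings

Let $R$ be a finite commutative local ring that is not a field, with maximal ideal $\mathfrak m$ and residue field $\mathbb F_q$. Write $\ell(M)$ for the length of a finite $R$-module, so that $|M|=q^{\ell(M)}$ and $\ell=\ell(R)$.

Over $\mathbb Z/p^\ell$, the classical stationary phase method uses the ideals generated by $p^{\lceil\ell/2\rceil}$ and $p^{\lfloor\ell/2\rfloor}$. The key point is that substitutes for these ideals always exist. The replacement step in the proof is modelled on the Dyson transform and on replacement arguments in finite group theory.

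**Lemma 4.1.** *There are ideals $I\subseteq J\subseteq\mathfrak m$ with*
$$J=\operatorname{Ann}I,\qquad I=\operatorname{Ann}J,\qquad\mathfrak mJ\subseteq I,\qquad\ell(I)+\ell(J)\ge\ell .$$

*Proof.* Call a pair of ideals $I\subseteq J\subseteq\mathfrak m$ *admissible* if $IJ=0$. Choose an admissible pair with $\ell(I)+\ell(J)$ maximal and, subject to this, with $\ell(I)$ maximal.

The pair $(\operatorname{Ann}\mathfrak m,\mathfrak m)$ is admissible and $\operatorname{Ann}\mathfrak m\ne0$. Hence $\ell(I)+\ell(J)\ge\ell$, and in particular $I\ne0$. So $(I,\operatorname{Ann}I)$ is admissible, and maximality gives $J=\operatorname{Ann}I$. Then $\operatorname{Ann}J\subseteq\operatorname{Ann}I=J$, so $(\operatorname{Ann}J,J)$ is admissible and $I=\operatorname{Ann}J$.

Suppose that $aJ\not\subseteq I$ for some $a\in\mathfrak m$. As $a$ is nilpotent, we may replace it by a power and assume also that $a^2J\subseteq I$. Put
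$$I'=I+aJ,\qquad J'=\{x\in J:ax\in I\}.$$
Then $I'\subseteq J'$ and $I'J'\subseteq IJ+J(aJ')=0$. Multiplication by $a$ induces an isomorphism $J/J'\cong I'/I$. So $(I',J')$ is admissible, has the same total length, and has $I'\supsetneq I$. This contradicts our choice. ∎

Fix such ideals and put $s=\ell(I)+\ell(J)$. Note that
$$\operatorname{Ann}\mathfrak m\subseteq I,\qquad J^2\subseteq I,\qquad\mathfrak mJ^2=0,\qquad J^3=0 .$$

### Proof of Theorem B(2)

Put $m=n-r+1\ge2$. We use induction on $\ell$.

Let $E=\operatorname{Hom}_{\mathbb Z}(R,\mathbb Q/\mathbb Z)$, with $(a\eta)(b)=\eta(ab)$, and let $\psi(\eta)=\exp(2\pi i\,\eta(1))$. The character $\psi$ is nontrivial on every nonzero submodule of $E$. Therefore
$$\sum_{z\in M}\psi(\varphi(z))=0\quad\text{for every nonzero $R$-linear map }\varphi:M\to E, \tag{7}$$
where $M$ is any finite $R$-module.

For an ideal $K$, the submodule $E[K]$ killed by $K$ is the character group of $R/K$. It has length $\ell-\ell(K)$. For $c\in R^r$ and $y\in E^r$ write $c\cdot y=\sum_jc_jy_j$. With $f=(f_1,\dots,f_r)$, orthogonality gives
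$$\#Z=|R|^{-r}\sum_{x\in R^n}\sum_{y\in E^r}\psi(f(x)\cdot y). \tag{8}$$
Call $y$ *faithful* if $\operatorname{Ann}y=0$.

**Step 1: unfaithful $y$.** These form the union of the sets $E[K]^r$ over the minimal nonzero ideals $K$. Such ideals lie in $\mathfrak m$, and $E[K]\cap E[K']=E[K+K']$. By inclusion–exclusion, their contribution to (8) is an integer combination of the numbers
$$|R|^{-r}\sum_x\sum_{y\in E[K]^r}\psi(f(x)\cdot y)=|K|^{n-r}\,\#Z(R/K),\qquad0\ne K\subseteq\mathfrak m.$$
Here $Z(R/K)$ is the solution set of the reduced system.

If $K\ne\mathfrak m$, then by induction this number is divisible by an integral power of $q$ with exponent at least
$$(m-1)\ell(K)+\frac{m(\ell-\ell(K))}2-1\ge\frac{m\ell}2-1 .$$
If $K=\mathfrak m$, it is divisible by $q^{(m-1)(\ell-1)}$, and
$$(m-1)(\ell-1)=\frac{m\ell}2-1+\frac{(m-2)(\ell-2)}2\ge\frac{m\ell}2-1 .$$
When $\ell=2$ only $K=\mathfrak m$ occurs, so no separate base case is needed.

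**Step 2: blocks of faithful $y$.** An element $y$ is faithful exactly when no nonzero element of $\operatorname{Ann}\mathfrak m$ kills it. Since $\operatorname{Ann}\mathfrak m\subseteq I$, faithfulness is preserved by the group of maps $y\mapsto uy+\eta$, with $u\in R^\times$ and $\eta\in E[I]^r$. The remaining pairs $(x,y)$ are thus partitioned into blocks
$$(x_0+J^n)\times(R^\times y_0+E[I]^r),\qquad y_0\text{ faithful}.$$
Fix one block, and define
$$W=\mathfrak my_0+E[I]^r,\quad W_0=\mathfrak my_0+E[J]^r,\quad M=J^n\oplus W,\quad M_0=I^n\oplus W_0 .$$
Since $\mathfrak mJ\subseteq I\subseteq J$, we have $\mathfrak mM\subseteq M_0\subseteq M$. So $V=M/M_0$ is an $\mathbb F_q$-vector space.

As $y_0$ is faithful, $ay_0\in E[I]^r$ if and only if $a\in\operatorname{Ann}I=J$. Likewise $ay_0\in E[J]^r$ if and only if $a\in I$. Hence $W/E[I]^r\cong\mathfrak m/J$ and $W_0/E[J]^r\cong\mathfrak m/I$. It follows that
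$$\begin{aligned}\ell(M)+\ell(M_0)&=ns+r(2\ell-s)+(2\ell-2-s)\\&=(m-2)s+2\ell-2+2r\ell\\&\ge m\ell-2+2r\ell .\end{aligned} \tag{9}$$

Let $U\subseteq R^\times$ be a set of representatives of $\mathbb F_q^\times$. Since $J\subseteq\mathfrak m$, we have $ay_0\in W$ only when $a\in\mathfrak m$. So $R^\times y_0+E[I]^r$ is the disjoint union of the sets $u(y_0+W)$, $u\in U$. The sum over the block is therefore
$$\Sigma=\sum_{u\in U}\ \sum_{(z,w)\in M}\psi(uP(z,w)),\qquad P(z,w)=f(x_0+z)\cdot(y_0+w).$$

**Step 3: the sum over a block.** Since $J^3=0$, for $z\in J^n$ we have
$$f(x_0+z)=c+Lz+H(z,z).$$
Here $c\in R^r$, $L$ is an $r\times n$ matrix over $R$, and $H(z,z')=\sum_{a\le b}c_{ab}z_az'_b$ with $c_{ab}\in R^r$. On $J^n\times J^n$, the map $H$ vanishes if either argument is in $I^n$. Also $J^2W=0$. Thus
$$P(z,w)=c\cdot y_0+\big(Lz\cdot y_0+c\cdot w\big)+\big(Lz\cdot w+H(z,z)\cdot y_0\big). \tag{10}$$

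For $z'\in I^n$ and $w=ay_0+\eta$, with $a\in\mathfrak m$ and $\eta\in E[I]^r$, we have
$$P(z+z',w)-P(z,w)=(1+a)\,Lz'\cdot y_0 .$$
By (7), $\Sigma=0$ unless $L(I^n)\cdot y_0=0$. Assume this equality.

Then $Lz\cdot w=0$ for $z\in I^n$ and $w\in W$. The same holds for $z\in J^n$ and $w\in W_0$. Indeed, $Lz\cdot ay_0=L(az)\cdot y_0=0$ for $a\in\mathfrak m$, and $Lz\in J^r$ kills $E[J]^r$. Consequently
$$P(z,w+w')-P(z,w)=c\cdot w'\qquad(w'\in W_0).$$
By (7) again, $\Sigma=0$ unless $c\cdot W_0=0$. Assume this as well.

Now the linear part of (10) vanishes on $M_0$. The quadratic part is the diagonal of the $R$-bilinear map
$$\big((z,w),(z',w')\big)\mapsto Lz\cdot w'+H(z,z')\cdot y_0,$$
which vanishes if either argument is in $M_0$. As $\mathfrak mM\subseteq M_0$, both maps take values in $E[\mathfrak m]\cong\mathbb F_q$. The constant $c\cdot y_0$ also lies in $E[\mathfrak m]$, because $\mathfrak my_0\subseteq W_0$.

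So $P$ induces a polynomial $\bar P:V\to\mathbb F_q$ of degree at most two, and
$$\Sigma=|M_0|\big(q\,\#\{\xi\in V:\bar P(\xi)=0\}-|V|\big).$$
By (AK), the bracket is divisible by $q^{\lceil\dim V/2\rceil}$. Hence $\Sigma$ is divisible by $q^{\lceil(\ell(M)+\ell(M_0))/2\rceil}$. By (9), $|R|^{-r}\Sigma$ is an integer divisible by $q^{\lceil m\ell/2\rceil-1}$. Together with Step 1, this proves part 2. ∎

### Proof of Theorem B(1)

A finite commutative ring is a product of local rings, and $\#Z$ is multiplicative over the factors. By (AK), we may assume that $R$ is local and not a field. We may also assume $\kappa\ge1$, so that $n>r$.

If $d=1$, then $Z$ is empty or a coset of the kernel of a homomorphism $R^n\to R^r$. So $|R|^{n-r}$ divides $\#Z$.

If $d\ge2$, then $\sum d_j\ge d+r-1$ gives
$$\kappa\le\frac{n-\sum d_j+d-1}{d}\le\frac{n-r}2 .$$
Since $\ell\ge2$, we have $\kappa\ell\le(n-r+1)\ell/2-1$. Now apply part 2. ∎

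### Proof of Theorem B(3)

Use $r-1$ equations to set $x_{m+1},\dots,x_n$ equal to zero. If $m=2$, the equation $x_1x_2=1$ has $(q-1)q^{\ell-1}$ solutions.

Let $m\ge4$ be even and let $R$ be Gorenstein, that is, $E\cong R$. By (8), the equation $x_1x_2+\dots+x_{m-1}x_m=0$ has
$$|R|^{m/2-1}\sum_{y\in E}|\operatorname{Ann}y|^{m/2}$$
solutions. An orbit $R^\times y$ with $y\ne0$ and $K=\operatorname{Ann}y$ has $|(R/K)^\times|$ elements. It therefore contributes $(q-1)q^{\ell-1+(m/2-1)\ell(K)}$ to the sum. Exactly one orbit has $K=0$, and $y=0$ contributes $q^{m\ell/2}$.

The sum is thus congruent to $-q^{\ell-1}$ modulo $q^\ell$. So $\#Z$ is $q^{m\ell/2-1}$ times an integer prime to $p$. ∎

## 5. Arbitrary rings and groups of large exponent

Call a map $f:A\to B$ *classical of degree at most $d$* if
$$f(x)=\sum_{k=0}^d\Lambda_k(x,\dots,x),$$
where each $\Lambda_k:A^k\to B$ is additive in every argument. Polynomials over any ring define classical maps.

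For a finite abelian $p$-group $G$, write $G=G'\oplus G''$, where $pG'=0$ and $G''$ is a sum of cyclic groups of order at least $p^2$.

**Proposition 5.1.** *Let $f_j:A\to B_j$ be classical maps of degree at most $d_j$ between finite abelian $p$-groups. Let $A',A'',B_j',B_j''$ have orders $p^{a'},p^{a''},p^{b_j'},p^{b_j''}$. Then*
$$v(\#Z)\ge\frac{(a'-\sum_jd_jb_j')^+}{d}+\frac{a''-\sum_jb_j''}2 .$$

*Proof.* Write $\mathbf e(\xi)=\exp(2\pi i\xi)$. The valuation $v$ extends uniquely to the $p$-power cyclotomic fields, so the extension is invariant under complex conjugation.

Let $B=\bigoplus B_j$, $\widehat B=\operatorname{Hom}(B,\mathbb Q/\mathbb Z)$ and $G=A\oplus\widehat B$, with the induced decomposition $G=G'\oplus G''$. The map $F(x,y)=y(f(x))$ is classical on $G$, and
$$|B|\,\#Z=\sum_{g\in G}\mathbf e(F(g)).$$

Write $G''=\bigoplus\langle g_i\rangle$, with $g_i$ of order $p^{\gamma_i}$, and put
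$$J=\bigoplus\langle p^{\lfloor\gamma_i/2\rfloor}g_i\rangle,\qquad I=\bigoplus\langle p^{\lceil\gamma_i/2\rceil}g_i\rangle .$$
Then $|I||J|=|G''|$. A multi-additive map on $G$ vanishes in each of the following cases:

- three arguments lie in $J$;
- one argument lies in $I$ and another in $J$;
- one argument lies in $J$ and another in $G'$.

For the first two cases, expand in the generators and move all powers of $p$ to the generator of least order $p^\gamma$. Then use $3\lfloor\gamma/2\rfloor\ge\gamma$ or $\lceil\gamma/2\rceil+\lfloor\gamma/2\rfloor=\gamma$. The third case follows from $J\subseteq pG$.

Fix $g\in G''$. For $u\in G'$ and $z\in J$ we conclude that
$$F(g+u+z)=F(g+u)+\theta(z),\qquad\theta(z)=\theta_1(z)+\theta_2(z,z).$$
Here $\theta_1$ is additive, $\theta_2$ is biadditive, neither depends on $u$, and $\theta_2$ vanishes if either argument is in $I$. Letting $g$ run over representatives of $G''/J$, we see that $|B|\,\#Z$ is a sum of products $S'S''$, where
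$$S'=\sum_{u\in G'}\mathbf e(F(g+u)),\qquad S''=\sum_{z\in J}\mathbf e(\theta(z)).$$

Let $K\supseteq I$ be the radical of the form $\theta_2(z,w)+\theta_2(w,z)$ on $J$. Then $\theta$ is additive on $K$, and
$$S''\overline{S''}=|J|\sum_{w\in K}\mathbf e(\theta(w))\in\{0,\ |J||K|\}.$$
Hence $v(S'')\ge(a''+\sum b_j'')/2$.

In $S'$, sum first over $\widehat{B'}$. Multi-additive maps on $A'$ take values killed by $p$. So, up to a root of unity,
$$S'=|B'|\,\sigma,\qquad\sigma=\sum_{x\in Y}\mathbf e(P(x)/p).$$
Here $P$ is a polynomial of degree at most $d$ on $A'\cong\mathbb F_p^{a'}$. The set $Y\subseteq A'$ is defined by $b_j'$ equations of degree at most $d_j$ for each $j$.

For $k\geq1$ we have $\sigma^k=\sum_{c\in\mathbb F_p}N_c\,\mathbf e(c/p)$, where $N_c$ counts the points of $Y^k$ with $P(x^{(1)})+\dots+P(x^{(k)})=c$. Applying (AK) to each $N_c$ gives
$$k\,v(\sigma)\ge k\,\frac{a'-\sum d_jb_j'}{d}-1 .$$
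Let $k\to\infty$. Since also $v(\sigma)\ge0$, we get $v(\sigma)\ge(a'-\sum d_jb'_j)^+/d$. Adding the bounds for $S'$ and $S''$, and subtracting $v(|B|)$, proves the proposition. ∎

*Proof of Theorem C.* The displayed bound is Proposition 5.1 with $A=R^n$ and $B_j=R$.

To prove (3), we may assume $n>\sum d_j$. If $d\ge2$, then (3) follows from $(n-r)/2\ge(n-\sum d_j)/d$. If $d=1$, then $Z$ is empty or a coset of the kernel of a homomorphism $R^n\to R^r$, which again gives (3).

In $M_s(\mathbb F_p)$ the matrix units satisfy $E_{1a}XE_{b1}=x_{ab}E_{11}$. So any map whose $s^2$ entries are polynomials of degree at most $d_j$ in the $s^2n$ entries of the variables is given by a polynomial over $M_s(\mathbb F_p)$ of degree at most $d_j$. Apply the second construction of §3 with $A=\mathbb F_p^{s^2n}$ and with each $d_j$ repeated $s^2$ times. It produces a system attaining (3). ∎

*Proof of Theorem D.* By fixing the other coordinates and summing over their values, we may assume that $\alpha_i>\lambda+\beta/2$ for all $i$.

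For $1\le k\le d$, every $i\le k$ has $v(i)\le\lambda$. Hence
$$\binom{p^\lambda z}{k}=\frac{p^\lambda z}{k}\prod_{i=1}^{k-1}\Big(\frac{p^\lambda z}{i}-1\Big)\in\mathbb Z_{(p)}[z].$$
Let $x_0\in\{0,\dots,p^\lambda-1\}^N$. By Newton's formula applied to $f_j(x_0+\cdot)$, the map $z\mapsto f_j(x_0+p^\lambda z)$ on $\mathbb N^N$ is given by an ordinary polynomial over $\mathbb Z/p^{\beta_j}$. It therefore defines a classical map $(\mathbb Z/p^\beta)^N\to\mathbb Z/p^{\beta_j}$.

Let $Z_{x_0}$ be the common zero set of these $r$ maps. Proposition 5.1 gives $v(\#Z_{x_0})\ge(\beta N-\sum\beta_j)/2$. Computing the density of the common zeros in $\mathbb N^N$ in two ways, we get
$$\frac{\#Z}{|A|}=p^{-(\lambda+\beta)N}\sum_{x_0}\#Z_{x_0}.$$
Taking valuations proves the theorem. ∎

## References

[AS] A. Adolphson and S. Sperber, *$p$-adic estimates for exponential sums and the theorem of Chevalley–Warning*, Ann. Sci. École Norm. Sup. (4) 20 (1987), 545–556.

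[AM] E. Aichinger and J. Moosbauer, *Chevalley–Warning type results on abelian groups*, J. Algebra 569 (2021), 30–66.

[Ax] J. Ax, *Zeroes of polynomials over finite fields*, Amer. J. Math. 86 (1964), 255–261.

[CW] W. Cao and D. Wan, *Divisibility on point counting over finite Witt rings*, Finite Fields Appl. 91 (2023), 102254.

[CS2] P. L. Clark and U. Schauz, *Functional degrees and arithmetic applications II: The group-theoretic prime Ax–Katz theorem*, arXiv:2305.01304.

[CS3] P. L. Clark and U. Schauz, *Functional degrees and arithmetic applications III: Beyond prime exponent*, Math. Proc. Cambridge Philos. Soc. 179 (2025), 409–438; arXiv:2311.10527.

[CGJ] E. G. Coffman, M. R. Garey and D. S. Johnson, *Bin packing with divisible item sizes*, J. Complexity 3 (1987), 406–428.

[Gr] D. J. Grynkiewicz, *A generalization of the Chevalley–Warning and Ax–Katz theorems with a view towards combinatorial number theory*, Combinatorica 43 (2023), 1179–1213.

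[DK] D. J. Katz, *Point count divisibility for algebraic sets over $\mathbb Z/p^\ell\mathbb Z$ and other finite principal rings*, Proc. Amer. Math. Soc. 137 (2009), 4065–4075.

[NK] N. M. Katz, *On a theorem of Ax*, Amer. J. Math. 93 (1971), 485–499.

[LC] W. Li and W. Cao, *Zeros of polynomials over finite Witt rings*, arXiv:2310.15637.

[MR] M. Marshall and G. Ramage, *Zeros of polynomials over finite principal ideal rings*, Proc. Amer. Math. Soc. 49 (1975), 35–38.

[TZ] T. Tao and T. Ziegler, *The inverse conjecture for the Gowers norm over finite fields in low characteristic*, Ann. Comb. 16 (2012), 121–188.

[Wa] H. N. Ward, *Weight polarization and divisibility*, Discrete Math. 83 (1990), 315–326.

[Wi] R. M. Wilson, *A lemma on polynomials modulo $p^m$ and applications to coding theory*, Discrete Math. 306 (2006), 3154–3165.
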